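\documentclass[preprintnumbers,amsmath,amssymb,10pt,prd,nofootinbib]{revtex4}
\usepackage{amsfonts}
\usepackage{hyperref}
\newtheorem{result}{Result}

\begin{document}

\title{Exact correspondence between the generalized Chaplygin gas and interacting dark energy models in an anisotropic universe}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this work we determine when holographic and new agegraphic dark energy in a Bianchi type I universe obey the generalized Chaplygin law $p=-K\rho^{-\alpha}$ with a constant $K$. Earlier correspondences between these models let $K$ vary with time. We first prove that, in the holographic case, every interaction linear in the densities forces this variation, except in de Sitter space. We then derive the interaction that removes it. For every $\alpha>-1$, every early matter content and every shear, we prove that exactly one solution has the true future event horizon as its cutoff, and that it tends to de Sitter space. Its dark matter density is nonnegative if and only if the holographic constant is at most a critical value. For $\alpha\ge0$ we show that anisotropy cannot raise this value, and we find its decay exponent at large shear. We also reconstruct the scalar field. For new agegraphic dark energy, a correspondence with nonnegative matter density exists without shear, but any nonzero shear excludes it, whatever the interaction. Finally, we bound the deviation of the holographic expansion rate from $\Lambda$CDM uniformly in redshift and shear.
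\end{abstract}

\maketitle

{\bf Keywords:} Anisotropic universe, Holographic dark energy, New agegraphic dark energy, Interacting dark energy, Generalized Chaplygin gas.

\section{Introduction}

Supernova observations show that the expansion of the universe is accelerating \cite{SN}. The simplest explanation is the cosmological constant of the $\Lambda$CDM model, although recent data have renewed interest in an evolving dark energy (DE) \cite{DESI}. One candidate is holographic DE (HDE). Its density saturates the bound of Cohen, Kaplan and Nelson \cite{CKN}, with the future event horizon as the infrared cutoff \cite{Li}. It is often coupled to dark matter (DM) \cite{WGA}. A second candidate is new agegraphic DE (NADE), in which the conformal age of the universe sets the scale \cite{WC}. A third is the generalized Chaplygin gas (GCG), a fluid with $p=-K\rho^{-\alpha}$ \cite{GCG}.

Setare \cite{Setare} proposed a correspondence between HDE and the Chaplygin gas. Fayaz and Hossienkhani \cite{FH} extended it to interacting HDE and NADE in a Bianchi type I (BI) universe and reconstructed the scalar potentials. Such reconstructions continue to be made for other cutoffs \cite{Pasqua}. The method of \cite{Setare,FH} is to evolve the DE model and then solve for $K$. As Setare noted, the resulting $K$ depends on time. But every fluid with negative pressure can be written in the Chaplygin form with a time-dependent $K$, so this matching does not show that the DE is a Chaplygin gas.

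Two other lines of work are close to ours. In the first, the equation of state (EoS) of HDE is prescribed and the interaction is deduced from it. This was done in isotropic universes for a constant or parametrized EoS \cite{BS,WZY,dC}. Del Campo \textit{et al.} \cite{dC} gave the general relation between the two, and obtained a Chaplygin law for the total fluid with the Hubble radius as cutoff. The second line concerns the horizon itself. A solution of the local differential equation for the cutoff is the event horizon only if it satisfies a condition in the far future \cite{KLL}. Yerokhin \cite{Ye} and Suresh Kumar \textit{et al.} \cite{SK} recently analysed this condition for generalized entropies in isotropic universes. They used regions of phase space that solutions cannot leave, and found an unstable de Sitter state. A de Sitter saddle also occurs in the dynamical analysis of \cite{MC}. We use ideas from both lines.

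Our purpose is to replace the matching of \cite{FH} by a correspondence with constant $K$, and to decide when it exists. This is a nonlocal problem, because the pressure then depends on the horizon and the horizon depends on the whole future expansion. To our knowledge it has not been solved before, even without shear.

The paper is arranged as follows. Section II gives the BI equations and defines an exact correspondence. Section III treats HDE: it excludes linear interactions, proves existence and uniqueness, finds the effect of anisotropy and reconstructs the scalar field. Section IV treats NADE. Section V compares the Hubble parameter with that of $\Lambda$CDM, and Section VI concludes.

\section{Generalized Chaplygin gas model in an anisotropic universe}

The BI metric is
\begin{equation}
ds^2=dt^2-A^2(t)\,dx_1^2-B^2(t)\,dx_2^2-C^2(t)\,dx_3^2 .
\end{equation}
We write $a=(ABC)^{1/3}$, $H=\dot a/a>0$ and $x=\ln a$. A prime means $d/dx$, and $8\pi G=1$. The sources are pressureless DM and DE with isotropic pressure $p_\Lambda=\omega_\Lambda\rho_\Lambda$. Each directional Hubble rate then differs from $H$ by a constant times $a^{-3}$, and the Einstein equations are
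\begin{equation}\label{E}
3H^2-\sigma^2=\rho,\qquad 2\dot H+3H^2+\sigma^2=-p_\Lambda,\qquad \sigma^2=\Sigma a^{-6},
\end{equation}
where $\rho=\rho_m+\rho_\Lambda$ and $\Sigma\ge0$ is constant. As usual $\Omega_m$, $\Omega_\Lambda$ and $\Omega_\sigma$ denote $\rho_m$, $\rho_\Lambda$ and $\sigma^2$ divided by $3H^2$. We identify solutions that differ only in how the shear is shared among the axes.

The two components exchange energy at a rate $Q$:
\begin{equation}\label{Q}
\dot\rho_\Lambda+3H(\rho_\Lambda+p_\Lambda)=-Q,\qquad \dot\rho_m+3H\rho_m=Q .
\end{equation}
Whatever $Q$ is, the sum of these equations gives
\begin{equation}\label{tot}
(a^3\rho)'=-3a^3p_\Lambda .
\end{equation}
We call an interaction linear if
\begin{equation}\label{lin}
Q=3H(\lambda_m\rho_m+\lambda_\Lambda\rho_\Lambda)
\end{equation}
with real constants $\lambda_m,\lambda_\Lambda$. The choice in \cite{FH} is $\lambda_m=\lambda_\Lambda=b^2$.

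The GCG has the EoS
\begin{equation}\label{gcg}
p_\Lambda=-K\rho_\Lambda^{-\alpha},\qquad K>0,\qquad \beta\equiv1+\alpha>0 .
\end{equation}
This includes the usual range $0\le\alpha\le1$. The familiar density $\rho_\Lambda=(K+Da^{-3\beta})^{1/\beta}$ solves (\ref{Q}) only for $Q=0$, so we do not impose it.

By an \emph{exact correspondence} we mean a solution of (\ref{E}) and (\ref{Q}) on $0<a<\infty$, for some $Q$, with three properties:
\begin{itemize}
\item $\rho_\Lambda$ is the HDE or the NADE density;
\item Eq.~(\ref{gcg}) holds with constant $K$ and $\alpha$;
\item $\lim_{a\to0}a^3\rho>0$, so that the dark sector begins as dust.
\end{itemize}
The limit exists because $a^3\rho$ increases, by (\ref{tot}). We call the correspondence \emph{physical} if $\rho_m\ge0$ at all times.

The equivalent scalar field is defined in the standard way by
\begin{equation}\label{sf}
\dot\phi^2=\rho_\Lambda+p_\Lambda,\qquad V=\tfrac12(\rho_\Lambda-p_\Lambda).
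\end{equation}

\section{Correspondence between interacting holographic DE and the generalized Chaplygin gas in an anisotropic universe}

As in \cite{FH}, the horizon is defined with the mean scale factor:
\begin{equation}\label{hde}
\rho_\Lambda=\frac{3c^2}{R_h^2},\qquad R_h=a\int_a^\infty\frac{d\bar a}{\bar a^2H},\qquad R_h'=R_h-\frac1H ,
\end{equation}
with $c>0$. Put $\xi=1/(HR_h)$, so that $\Omega_\Lambda=c^2\xi^2$ and $\rho_\Lambda'=-2(1-\xi)\rho_\Lambda$. Equation (\ref{Q}) then gives the known relation \cite{dC}
\begin{equation}\label{Qgen}
Q=-H\rho_\Lambda(1+3\omega_\Lambda+2\xi).
\end{equation}

\medskip\noindent\emph{Linear interactions.}
Suppose that (\ref{lin}) and (\ref{gcg}) both hold on some time interval. Let $w=-\omega_\Lambda=K\rho_\Lambda^{-\beta}>0$ and $k=\rho/\rho_\Lambda$. From (\ref{E}) we have $H'/H=-3+\frac32\Omega_\Lambda(w+k)$. With (\ref{tot}) and (\ref{hde}) this gives
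\begin{equation}\label{wk}
w'=2\beta(1-\xi)w,\qquad k'=3w-(1+2\xi)k,\qquad \xi'=\xi^2+2\xi-\tfrac32c^2\xi^3(w+k).
\end{equation}
Equating (\ref{lin}) and (\ref{Qgen}) yields
\begin{equation}\label{c1}
3w-\mu k=2\xi+\nu,\qquad \mu=3\lambda_m,\quad \nu=1+3(\lambda_\Lambda-\lambda_m).
\end{equation}
The derivative of (\ref{c1}) is
\begin{equation}\label{c2}
fw+gk=2\xi^2+4\xi,\qquad f=3c^2\xi^3+6\beta(1-\xi)-3\mu,\quad g=3c^2\xi^3+\mu(1+2\xi).
\end{equation}
The determinant of the linear system (\ref{c1}), (\ref{c2}) is
\begin{equation}
\Delta=3c^2(3+\mu)\xi^3+3\mu\left[1+2\xi+2\beta(1-\xi)-\mu\right].
\end{equation}
This polynomial is never identically zero, since for $\mu=-3$ it equals $-18[2+\beta+(1-\beta)\xi]$.

Assume first that $\xi$ is not constant. On an interval of values of $\xi$ we then have
\begin{equation}
w=\frac{(2\xi+\nu)g+\mu(2\xi^2+4\xi)}{\Delta},\qquad
w+k=\frac{(2\xi+\nu)(g-f)+(3+\mu)(2\xi^2+4\xi)}{\Delta}.
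\end{equation}
Thus $w$, $k$ and $\xi'$ are rational functions of $\xi$. Equations (\ref{wk}) become identities between rational functions, which we may test as $\xi\to\infty$.

If $\mu\ne-3$, then $w\sim2\xi/(3+\mu)$. Since $g-f$ is linear, $w+k=O(\xi^{-1})$. Hence $\xi'=O(\xi^2)$ and $w/k=-1+O(\xi^{-2})$, so $(\ln|w/k|)'=O(\xi^{-1})$. On the other hand, (\ref{wk}) gives
\begin{equation}
(\ln|w/k|)'=2(1-\beta)\xi+2\beta+4+O(\xi^{-2}).
\end{equation}
This would require both $\beta=1$ and $\beta=-2$.

If $\mu=-3$, then $w+k=(2\xi+\nu)/3$ and $\xi'\sim-c^2\xi^4$. Also $w$ grows like $\xi^3$ or $\xi^4$. So $w'/w$ grows like $\xi^3$, which contradicts (\ref{wk}).

Therefore $\xi$ is constant, and by (\ref{wk}) $w+k$ is a positive constant. The equation $w'+k'=0$ reads
\begin{equation}
[2\beta(1-\xi)+4+2\xi]\,w=(1+2\xi)(w+k).
\end{equation}
So $w$ is constant and $\xi=1$. Then $R_h$, $H$, $\rho_\Lambda$ and $\rho$ are constant. By (\ref{E}) so is $\sigma^2$, which forces $\Sigma=0$.

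\begin{result}
If HDE with a linear interaction, including $Q=0$, obeys the GCG law with constant $K$ on any time interval, then the spacetime on that interval is de Sitter space.
\end{result}

In particular, no choice of $b^2$, $c$ and $\alpha>-1$ makes the $K$ of \cite{FH} a positive constant in an evolving universe.

\medskip\noindent\emph{The exact system.}
We now leave $Q$ free. Inserting (\ref{gcg}) in (\ref{Qgen}) shows that the only possible interaction is
\begin{equation}\label{Qex}
Q=3KH\rho_\Lambda^{-\alpha}-H\rho_\Lambda-\frac{2}{\sqrt3\,c}\,\rho_\Lambda^{3/2}.
\end{equation}
It remains to find out whether there are solutions. Define $H_*$ by $(3H_*^2)^\beta=Kc^{-2\alpha}$, and set
\begin{equation}
h=\frac{H}{H_*},\qquad \ell=H_*R_h,\qquad y=\frac{\rho}{3H_*^2},\qquad S=\frac{\sigma^2}{3H_*^2}=sa^{-6}.
\end{equation}
Then $p_\Lambda=-3H_*^2\ell^{2\alpha}$ and $\omega_\Lambda=-\ell^{2\beta}/c^2$, and the equations become
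\begin{equation}\label{sys}
h^2=y+S,\qquad y'=3(\ell^{2\alpha}-y),\qquad \ell'=\ell-\frac1h .
\end{equation}
The constant $c$ has dropped out. In terms of $M=a^3y$ and $u=\ell/a$,
\begin{equation}\label{Mu}
\frac{dM}{da}=3a^{2\beta}u^{2\alpha},\qquad \frac{du}{da}=-\frac{a}{\sqrt{Ma^3+s}},\qquad M(0)=m>0,\quad u(0)=u_0>0 .
\end{equation}
Here $u_0$ is finite because $|du/da|\le(ma)^{-1/2}$.

Near $(m,u_0)$ the right-hand sides of (\ref{Mu}) and their Lipschitz constants are $O(a^{-1/2})$, which is integrable. So each $u_0$ gives a unique solution, depending continuously on $u_0$ (Carath\'eodory's theorem \cite{CL}). Since $u$ decreases, a solution can end at finite $a$ only by $u\to0$.

The function $\ell$ equals the integral in (\ref{hde}) if and only if the solution exists for all $a$ and $u\to0$ as $a\to\infty$. We call this a \emph{horizon solution}. Horizon solutions and exact correspondences are the same thing, with $\rho_m=\rho-\rho_\Lambda$ and $Q$ given by (\ref{Qex}).

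The useful variables are
\begin{equation}
X=y\ell^2=\frac{Mu^2}{a}=c^2\frac{\rho}{\rho_\Lambda},\qquad Y=h\ell=\sqrt{X+S\ell^2}.
\end{equation}
They satisfy
\begin{align}
X'&=3\ell^{2\beta}-X-\frac{2X}{Y},\qquad \ell'=\ell\Big(1-\frac1Y\Big),\label{Xl}\\
Y'&=-1-\frac Y2+\frac{3}{2Y}\left(\ell^{2\beta}-S\ell^2\right).\label{Y}
\end{align}
We classify solutions by the two open regions
\begin{equation}
\mathcal U=\{\ell>1,\ X>1\},\qquad \mathcal D=\{\ell<1,\ Y<1\}.
\end{equation}
In the following a subscript 1 denotes the value at $x_1$.

(i) \emph{A solution that enters $\mathcal U$ exists for all $a$, and $u(\infty)>0$.}
Let it be in $\mathcal U$ at $x_1$. While $X>1$ we have $Y>1$, so $\ell$ increases and $X'\ge3(\ell^{2\beta}-X)$. Hence $X\ge\min(X_1,\ell_1^{2\beta})>1$ for all later $x$. Then $\ell$ grows at least exponentially in $x$, and by the same inequality so does $X$. Thus $\int^\infty dx/Y<\infty$. The claim follows from $(\ln u)'=-1/Y$.

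(ii) \emph{A solution that enters $\mathcal D$ ends at finite $a$.}
Let it be in $\mathcal D$ at $x_1$. Choose $\bar Y\in(Y_1,1)$ so close to 1 that $3\ell_1^{2\beta}/(2\bar Y)<1+\bar Y/2$. While $Y<1$, $\ell$ decreases, so by (\ref{Y}) $Y$ cannot reach $\bar Y$. If the solution existed for all $x$, then $\ell$ would tend to 0. The positive function $W=Y+3\ell^{2\beta}/(4\beta)$ obeys
\begin{equation}
W'=-1-\frac Y2+\frac32\ell^{2\beta}-\frac{3S\ell^2}{2Y}.
\end{equation}
Eventually $W'\le-1/2$, which is impossible.

(iii) \emph{A solution that avoids both regions exists for all $a$, and $\ell,X,Y\to1$.}
If $\ell<1$ and $Y=1$, then $Y'<0$ by (\ref{Y}) and the solution enters $\mathcal D$. Hence
\begin{equation}\label{mono}
\ell<1\quad\Longrightarrow\quad Y>1\ \text{ and }\ \ell'>0 .
\end{equation}
So $\ell$ cannot return to 0, and the solution is global.

If $\ell<1$ always, $\ell$ increases to a limit. Otherwise (\ref{mono}) shows that $\ell\ge1$ after some $x_1$. At each later point either $\ell=1$ and $\ell'=0$, or $\ell>1$ and $X\le1$. In both cases
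\begin{equation}
(\ln\ell)'\le1-(1+S\ell^2)^{-1/2}\le\tfrac12su_0^2a^{-4}.
\end{equation}
The right-hand side is integrable in $x$ and $\ln\ell\ge0$, so $\ell$ again has a limit $\ell_\infty>0$. By (\ref{sys}), $y\to\ell_\infty^{2\alpha}$ and $Y\to\ell_\infty^\beta$. Since $(\ln\ell)'\to1-\ell_\infty^{-\beta}$, we must have $\ell_\infty=1$.

By (i)--(iii), the horizon solutions are exactly those that avoid $\mathcal U$ and $\mathcal D$.

\medskip\noindent\emph{Existence.}
Fix $m$ and $s$. The values of $u_0$ whose solutions enter $\mathcal U$ form an open set, and so do those whose solutions enter $\mathcal D$. These sets are disjoint by (i) and (ii).

The first set contains all large $u_0$, because at $a=1$ we have $\ell\ge u_0-2/\sqrt m$ and $X\ge m\ell^2$.

The second set contains all small $u_0$. If the solution does not extend to $a=1$, it enters $\mathcal D$ by (i) and (iii). If it does, (\ref{Xl}) gives $d(aX)/da\le3u_0^{2\beta}$ for $a\le1$, and $aX\to mu_0^2$ as $a\to0$. At $a=1$ we then have $\ell\le u_0<1$ and $Y^2\le(m+s)u_0^2+3u_0^{2\beta}<1$.

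The half-line $u_0>0$ is connected, so some $u_0$ lies in neither set. It gives a horizon solution.

\medskip\noindent\emph{Uniqueness.}
With $Y=\sqrt{X+S\ell^2}$, the right-hand side of the $X$ equation in (\ref{Xl}) increases with $\ell$ and $S$. That of the $\ell$ equation increases with $X$ and $S$. We use Kamke's theorem \cite{Kamke}. It states that if $F(x,Z)$ is $C^1$ on a quadrant, with nonnegative off-diagonal derivatives in $Z$, then $Z'=F(x,Z)$, $\tilde Z'\ge F(x,\tilde Z)$ and $\tilde Z(x_1)\ge Z(x_1)$ imply $\tilde Z\ge Z$ for $x\ge x_1$.

Take two horizon solutions with the same $\alpha$ and with $\tilde s\ge s$. If $\tilde X\ge X$ and $\tilde\ell\ge\ell$ at one time, this order persists. Then $\tilde Y\ge Y$, so $\tilde\ell/\ell$ is nondecreasing, and it is strictly increasing if $\tilde s>s$. But $\tilde\ell/\ell\to1$ by (iii). Hence at any time
\begin{equation}\label{order}
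\tilde X\ge X\ \text{ and }\ \tilde\ell\ge\ell\quad\Longrightarrow\quad \tilde s=s\ \text{ and }\ \tilde\ell=\ell .
\end{equation}
If two horizon solutions had the same $(m,s)$ and $\tilde u_0>u_0$, then $\tilde X>X$ and $\tilde\ell>\ell$ for small $a$. This contradicts (\ref{order}), and we reach our main result.

\begin{result}
For every $\alpha>-1$, $K>0$, $c>0$, $m>0$ and $s\ge0$ there is exactly one exact correspondence between HDE and the GCG. Its interaction is (\ref{Qex}). As $a\to\infty$, all three directional Hubble rates tend to $H_*$, and
\begin{equation}
\Omega_\Lambda\to c^2,\qquad \Omega_m\to1-c^2,\qquad \Omega_\sigma\to0,\qquad \omega_\Lambda\to-1/c^2 .
\end{equation}
\end{result}

The final state is not an attractor of the local equations. For $s=0$ it is a saddle of (\ref{Xl}), with exponents $-1\pm\sqrt{1+3\beta}$. The definition of the event horizon is what places the solution on the stable branch.

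By (\ref{Qgen}), $Q/(H\rho_\Lambda)$ tends to $-1$ in the past and to $3(c^{-2}-1)$ in the future. For $c<1$ the flow of energy therefore reverses.

\medskip\noindent\emph{Bounds on the solution.}
From now on $(y,\ell)$ is the horizon solution. Put
\begin{equation}
\varrho=ma^{-3},\qquad h_\Lambda^2=1+\varrho+S,\qquad \theta=\frac{3}{3+2\alpha}.
\end{equation}
Here $h_\Lambda$ is the expansion rate of anisotropic $\Lambda$CDM. We shall use
\begin{equation}\label{int}
y=\varrho+\frac{3}{a^3}\int_0^a\ell^{2\alpha}\bar a^2\,d\bar a,\qquad \ell(x)=\int_0^\infty\frac{e^{-\tau}\,d\tau}{h(x+\tau)} .
\end{equation}
We claim that
\begin{align}
\alpha\ge0:&\qquad \varrho+\theta\ell^{2\alpha}\le y\le\varrho+1,\qquad \ell\ge1/h_\Lambda,\label{bp}\\
\alpha\le0:&\qquad \varrho+1\le y\le\varrho+\theta\ell^{2\alpha},\qquad 1/h<\ell<1 .\label{bm}
\end{align}
The two inequalities containing $\theta$ follow from (\ref{int}), because $\ell(\bar a)\ge\ell(a)\bar a/a$ for $\bar a\le a$.

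Let $\alpha\ge0$ and $N=a^3(y-1)-m$, so that $N\to0$ as $a\to0$. Where $N>0$ we have $y>1$, and hence $\ell\le1$ because $\mathcal U$ is avoided. There $N'=3a^3(\ell^{2\alpha}-1)\le0$. So $N\le0$ always, which means $h\le h_\Lambda$. Since $h_\Lambda$ decreases, (\ref{int}) gives $\ell\ge1/h_\Lambda$.

Let $\alpha\le0$. While $\ell\le1$, (\ref{int}) gives $y\ge\varrho+1$. If $\ell$ reached 1, we would have $X>1$ and $\ell'>0$ there, and the solution would enter $\mathcal U$. So $\ell<1$ always, and (\ref{mono}) completes (\ref{bm}).

For $\alpha\le0$ we also need
\begin{equation}\label{Edef}
E\equiv a^3(y-\ell^{2\alpha}),\qquad E'=-a^3(\ell^{2\alpha})'\ge0,\qquad E\to m\ \text{ as }a\to0 .
\end{equation}
It follows that $y-\ell^{2\alpha}\ge\varrho$ and $y'\le-3\varrho$.

\medskip\noindent\emph{Effect of anisotropy on the DM density.}
Since $\rho_m/\rho_\Lambda=X/c^2-1$, the correspondence is physical if and only if
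\begin{equation}
c\le c_*\equiv\inf_a\sqrt X .
\end{equation}
We have $X\to\infty$ in the past and $X\to1$ in the future, so $0<c_*\le1$. A rescaling of $a$ shows that $c_*$ depends only on $\alpha$ and on the invariant measure of anisotropy
\begin{equation}
\epsilon=s/m^2,\qquad S=\epsilon\varrho^2 .
\end{equation}

Consider first $\alpha\ge0$. Take two horizon solutions with equal $m$ and $\tilde s>s$. Suppose that $\tilde M>M$ somewhere. Since $\tilde M(0)=M(0)$, there is a point with both $\tilde M>M$ and $d\tilde M/da>dM/da$. There $\tilde u>u$ by (\ref{Mu}), which contradicts (\ref{order}). So $\tilde M\le M$. Now $\tilde X\ge X$ at any point would imply $\tilde u\ge u$, and again contradict (\ref{order}). Hence $\tilde X<X$ at every $a$.

Next we bound $c_*$ from below. Up to the first time at which $\ell=1$, or always if there is none, we have $Y\ge1$. Since $S\le\epsilon y^2$, on this range
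\begin{equation}\label{Xlow}
X=\frac{Y^2y}{y+S}\ge\frac1{1+\epsilon y}.
\end{equation}
If $c_*<1$, the infimum of $X$ is attained at a point where $X'=0$. If $\ell<1$ there, (\ref{Xl}) gives $y<3\ell^{2\alpha}\le3$, and so $X\ge1/(1+3\epsilon)$. Otherwise let $x_1$ be the first time at which $\ell=1$. There $X=y$, and (\ref{Xlow}) gives $y_1\ge1/(1+\epsilon)$. Afterwards $\ell\ge1$ and $y'\ge3(1-y)$, so $X\ge y\ge1/(1+\epsilon)$. In every case $c_*^2\ge1/(1+3\epsilon)$.

For $\epsilon\ge1$, rescale $a$ so that $s=1$ and $m=\epsilon^{-1/2}\le1$. By (\ref{bp}), $\ell\ge1/\sqrt3$ for $a\ge1$, and hence $u\ge1/\sqrt3$ for $a\le1$. Therefore
\begin{equation}
X\ge\theta\,3^{-\beta}\quad(a\ge1),\qquad X\ge\frac{m}{3a}+\theta\,3^{-\beta}a^{2\beta}\quad(a\le1).
\end{equation}
For an upper bound, note that $\ell>1$ implies $\theta\ell^{2\beta}\le X\le1$. So $\ell\le\theta^{-1/(2\beta)}$ always. Since $|du/da|\le a$, we get $u_0\le\theta^{-1/(2\beta)}+1/2$. Equation (\ref{Mu}) also gives
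\begin{equation}
X\le\frac{mu_0^2}{a}+\theta(u_0a)^{2\beta}.
\end{equation}
The two terms in each bound balance at $a=m^{1/(1+2\beta)}$. So $c_*^2$ lies between two positive multiples of $m^{2\beta/(1+2\beta)}$, with constants that depend only on $\alpha$.

Finally let $\alpha\le0$ and $\epsilon\le5^{\alpha/\beta}$. Using $y'\le-3\varrho$ and Jensen's inequality in (\ref{int}),
\begin{equation}
\ell^{-2}\le\int_0^\infty e^{-\tau}h^2(x+\tau)\,d\tau\le y-\frac34\varrho+\frac17\epsilon\varrho^2 .
\end{equation}
Thus $X\ge1$ whenever $\epsilon\varrho\le21/4$. This covers all $a\ge a_1$, where $\varrho(a_1)=5^{1/\beta}$.

At $a_1$ we have $\ell^{-2}\le y$ and $y^\beta\ge5$, so $\ell^{2\alpha}\le y/5$. With (\ref{bm}) and $\theta\le3$ this gives $2\ell^{2\alpha}\le\varrho$ at $a_1$. The same inequality holds for $a<a_1$, because $a^3\ell^{2\alpha}=a^{1+2\beta}u^{2\alpha}$ increases. By (\ref{Edef}), $y\ge3\ell^{2\alpha}$ there, and so $X'<0$ by (\ref{Xl}). Hence $X\ge1$ at all times.

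\begin{result}
The exact holographic correspondence is physical if and only if $c\le c_*(\alpha,\epsilon)$, where $0<c_*\le1$. Without shear, $c_*=1$.

(a) For $\alpha\ge0$ and fixed $m$ and $c$, increasing $s$ strictly lowers $\rho_m/\rho_\Lambda$ at every $a$. Thus $c_*$ is nonincreasing in $\epsilon$. Moreover $c_*^2\ge1/(1+3\epsilon)$, and there are positive constants $C_1(\alpha)$, $C_2(\alpha)$ such that
\begin{equation}
C_1\,\epsilon^{-\frac{1+\alpha}{3+2\alpha}}\le c_*^2\le C_2\,\epsilon^{-\frac{1+\alpha}{3+2\alpha}}\qquad(\epsilon\ge1).
\end{equation}

(b) For $-1<\alpha\le0$, $c_*=1$ whenever $\epsilon\le5^{\alpha/(1+\alpha)}$.
\end{result}

So for $\alpha\ge0$ and each $c<1$ there is a finite positive threshold in $\epsilon$. The correspondence is physical below it and unphysical above it.

As an illustration, set $a=1$ today and take $\Omega_{\sigma0}=10^{-3}$, as in \cite{FH}. If $mH_*^2/H_0^2=0.3$ and $H_*^2/H_0^2=0.7$, then $\epsilon\simeq0.0078$. Every $c\le0.988$ is then allowed, for all $\alpha\ge0$. The observational limit on the shear in anisotropic $\Lambda$CDM is far smaller than this value \cite{Ak}.

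\medskip\noindent\emph{The scalar field.}
Equation (\ref{sf}) becomes
\begin{equation}\label{phi}
\phi'^2=\frac{3(c^2-\ell^{2\beta})}{Y^2},\qquad V=\frac{3H_*^2}{2}\left(\frac{c^2}{\ell^2}+\ell^{2\alpha}\right).
\end{equation}
For $c<1$, (\ref{mono}) shows that $\ell$ passes through $c^{1/\beta}$ exactly once. So $\omega_\Lambda$ crosses $-1$ exactly once. The field is canonical before the crossing and phantom after it, and no field of a single type covers the whole history.

For a physical solution with $c=1$ we have $Y\ge1$. Then $\ell$ rises to 1 from below, and a canonical field covers the whole history.

As $a\to0$, $Y\sim\sqrt m\,u_0a^{-1/2}$ if $s=0$, while $Y\sim\sqrt s\,u_0a^{-2}$ if $s>0$. We take $\phi$ increasing, with $\phi=0$ at $a=0$. Integrating (\ref{phi}) gives, for $\phi\to0$,
\begin{equation}
V\sim\frac{216\,c^6H_*^2}{m^2u_0^6}\,\phi^{-4}\quad(s=0),\qquad
V\sim\frac{3\sqrt3\,c^3H_*^2}{4\sqrt s\,u_0^3}\,\phi^{-1}\quad(s>0).
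\end{equation}
Thus any nonzero shear changes the exponent of the potential from $-4$ to $-1$, for every $\alpha$.

\section{Correspondence between interacting new agegraphic DE and the generalized Chaplygin gas in an anisotropic universe}

The NADE density is
\begin{equation}
\rho_\Lambda=\frac{3n^2}{\eta^2},\qquad \eta=\int_0^a\frac{d\bar a}{\bar a^2H},
\end{equation}
with $n>0$. The conformal time is counted from the initial singularity, as in \cite{WC}, and this convention is essential below. Other difficulties of interacting agegraphic models were discussed in \cite{inc}. The one found here is caused by the shear.

Let $\Sigma>0$, set $a=1$ today, and suppose that $\rho_m\ge0$ for $a\le1$. Then $3H^2\ge\Sigma a^{-6}$, so $\eta\le\sqrt3\,a^2/(2\sqrt\Sigma)$ and
\begin{equation}\label{rad}
\rho\ge\rho_\Lambda\ge4n^2\Sigma\,a^{-4}.
\end{equation}
If $p_\Lambda\le0$ on an interval $[a_1,1]$, then (\ref{tot}) gives $\rho(a_1)\le\rho_0a_1^{-3}$, where $\rho_0$ is the present total density. Together with (\ref{rad}), this requires
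\begin{equation}\label{a1}
a_1\ge\frac{4n^2\Omega_{\sigma0}}{1-\Omega_{\sigma0}} .
\end{equation}
So the pressure cannot stay nonpositive back to $a=0$.

For the interaction $Q=3b^2H\rho$ with $b^2>0$ we can say more. Equations (\ref{Q}) and (\ref{rad}) give
\begin{equation}
\frac{d(a^3\rho_m)}{da}\ge\frac{12\,b^2n^2\Sigma}{a^2}.
\end{equation}
Integrating backwards yields $a^3\rho_m\to-\infty$ as $a\to0$. This contradicts $\rho_m\ge0$, whatever the pressure is.

Now let $\Sigma=0$. The GCG law reads $-p_\Lambda=\kappa\eta^{2\alpha}$, with $\kappa=K(3n^2)^{-\alpha}$. For $\chi=\sqrt a$ the Friedmann equation is $(d\chi/d\eta)^2=a^3\rho/12$. Differentiating it and using (\ref{tot}), we obtain the Emden--Fowler problem
\begin{equation}\label{EF}
\frac{d^2\chi}{d\eta^2}=\frac\kappa4\,\eta^{2\alpha}\chi^5,\qquad \chi(0)=0,\qquad \frac{d\chi}{d\eta}(0)=\sqrt{\frac{M_0}{12}},
\end{equation}
where $M_0=\lim_{a\to0}a^3\rho>0$. With $\chi=\eta v$ this is equivalent to
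\begin{equation}
v(\eta)=\sqrt{\frac{M_0}{12}}+\frac\kappa4\int_0^\eta\Big(1-\frac\tau\eta\Big)\tau^{2\alpha+5}v^5(\tau)\,d\tau .
\end{equation}
The right-hand side is a contraction for small $\eta$, so there is a unique solution. Since $\chi$ is increasing and convex, it tends to infinity at the end of its maximal interval. The solution therefore covers all $a$.

The condition $\rho_m\ge0$ is $H\eta\ge n$. As $\eta\to0$, $H\eta\to\infty$. For $\eta\ge\eta_1>0$ there are two cases. If $\alpha\ge0$, (\ref{tot}) gives $\rho\ge\min(\rho(\eta_1),\kappa\eta_1^{2\alpha})$. If $\alpha<0$, then $-p_\Lambda$ decreases, so (\ref{tot}) gives $\rho\ge-p_\Lambda$ and $H\eta\ge\sqrt{\kappa/3}\,\eta_1^\beta$. In both cases $n_*\equiv\inf H\eta$ is positive.

\begin{result}
(a) If $\Sigma>0$, there is no physical correspondence between NADE and the GCG, for any interaction. This remains true if $K\ge0$ is allowed to depend on time. If $Q=3b^2H\rho$ with $b^2>0$, NADE itself is incompatible with $\rho_m\ge0$ at all times.

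(b) If $\Sigma=0$, there is exactly one exact correspondence for every $\alpha>-1$, $\kappa>0$, $M_0>0$ and $n>0$. It is physical if and only if $n\le n_*(\alpha,\kappa,M_0)$, where $n_*>0$.
\end{result}

For the values $n=2.7$ and $\Omega_{\sigma0}=10^{-3}$ used in \cite{FH}, the bound (\ref{a1}) is $a_1\ge0.029$. If $\rho_m\ge0$ at all times, the matched parameter $K$ must therefore already be negative at some redshift below 34.

\section{Cosmological evolution of the Hubble parameter and comparison with the $\Lambda$CDM model}

We return to the holographic solution of Result 2. For $\alpha=0$, (\ref{int}) gives $h=h_\Lambda$. The exact correspondence thus contains the expansion history of anisotropic $\Lambda$CDM. For other $\alpha$ we compare with the $\Lambda$CDM model that has the same $H_*$, $m$ and $s$.

For $\alpha\ge0$ we use (\ref{bp}), together with $\theta\ge e^{-2\alpha/3}$, $1-e^{-\tau}\le\tau$ and $\ln\tau\le\tau/e$. This gives
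\begin{equation}
0\le h_\Lambda^2-h^2\le1-\theta h_\Lambda^{-2\alpha}\le\alpha\ln\!\big(e^{2/3}h_\Lambda^2\big)\le e^{-1/3}\alpha\,h_\Lambda^2 .
\end{equation}

For $\alpha<0$, (\ref{bm}) gives $0\le h^2-h_\Lambda^2\le\theta h^{2|\alpha|}-1$. The maximum of $(\theta\tau^{|\alpha|}-1)/\tau$ over $\tau>0$ is $(|\alpha|/\beta)(\theta\beta)^{1/|\alpha|}$. Also $\theta\beta=1-|\alpha|/(3-2|\alpha|)\le e^{-|\alpha|/3}$. Hence $h^2-h_\Lambda^2\le e^{-1/3}(|\alpha|/\beta)h^2$.

For $|\alpha|<1$ the solution can also be computed by quadratures. Start from $h_0=h_\Lambda$ and define
\begin{equation}\label{it}
\ell_j=a\int_a^\infty\frac{d\bar a}{\bar a^2h_j},\qquad
h_{j+1}^2=ma^{-3}+sa^{-6}+\frac3{a^3}\int_0^a\ell_j^{2\alpha}\bar a^2\,d\bar a .
\end{equation}
Let $d_j=\sup_a|\ln(h_j/h)|$, which is Thompson's distance \cite{Th}. The number $d_0$ is finite, because $h/h_\Lambda\to1$ at both ends. If $d_j$ is finite, then $\ell_j/\ell$ lies between $e^{-d_j}$ and $e^{d_j}$. All terms in (\ref{it}) are nonnegative, so $h_{j+1}^2/h^2$ lies between $e^{-2|\alpha|d_j}$ and $e^{2|\alpha|d_j}$. Thus $d_{j+1}\le|\alpha|d_j$.

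\begin{result}
At every redshift, and for every $m>0$ and $s\ge0$,
\begin{equation}
0\le1-\frac{h^2}{h_\Lambda^2}\le e^{-1/3}\alpha\quad(\alpha\ge0),\qquad
0\le1-\frac{h_\Lambda^2}{h^2}\le\frac{e^{-1/3}|\alpha|}{1+\alpha}\quad(-1<\alpha<0).
\end{equation}
For $|\alpha|<1$ the iteration (\ref{it}) converges uniformly in $\ln h$, with $d_j\le|\alpha|^jd_0$.
\end{result}

For the value $\alpha=0.02$ used in \cite{FH}, $H$ lies within $0.73\%$ of $\Lambda$CDM at all redshifts. One step of (\ref{it}) then gives $\ln H$ with an error below $1.5\times10^{-4}$.

An observer who assumes that DM is conserved infers a different DE, and an interaction can make this inferred DE appear phantom \cite{DCK}. If the assumed DM density is $3H_*^2\tilde m a^{-3}$, then
\begin{equation}
\rho_{\rm app}=3H_*^2(y-\tilde ma^{-3}),\qquad \rho_{\rm app}+p_\Lambda=3H_*^2a^{-3}(E-\tilde m),
\end{equation}
with $E$ defined in (\ref{Edef}).

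Let $\alpha<0$. Then $E$ increases strictly from $m$, and we show that it is unbounded. From $y'\le-3\varrho$ we see that $h$ decreases and $(1/h)'\ge3\varrho/(2h^3)$. By (\ref{int}), $\ell'\ge3\varrho/(8h^3)$. Since $\ell<1$, we get $E'\ge2|\alpha|a^3\ell'\ge3|\alpha|m/(4h^3)$, which is bounded below at late times.

So for every $\tilde m>m$ the quantity $\rho_{\rm app}+p_\Lambda$ changes sign exactly once, from negative to positive. At that moment $\rho_{\rm app}=-p_\Lambda>0$, and the apparent EoS crosses $-1$ from below. This is the direction of crossing suggested by the DESI data \cite{DESI}. The agreement is only qualitative, and $\rho_{\rm app}$ is negative at sufficiently early times.

\section{Conclusion}

We have determined when the correspondence of \cite{Setare,FH} holds with a constant Chaplygin parameter in a BI universe. For HDE no linear interaction achieves this outside de Sitter space. The interaction (\ref{Qex}) does. It gives exactly one cosmology for each $\alpha>-1$ and each choice of early matter content and shear. The cutoff of this cosmology is the true event horizon. The universe isotropizes and tends to de Sitter space with $\Omega_m\to1-c^2$, and its expansion rate stays within an explicit distance of $\Lambda$CDM.

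Anisotropy acts on the two models very differently. For HDE with $\alpha\ge0$ and $c<1$, the correspondence is physical up to a finite threshold of shear. For NADE, a physical correspondence exists without shear and is excluded by any amount of it.

These results concern the homogeneous background with DM and DE only. The interaction (\ref{Qex}) is fixed by consistency and has not been derived from an action. We have not fitted the model to data or studied its perturbations. The latter would require a covariant form of the interaction, and particular care for $\alpha<0$, where $dp_\Lambda/d\rho_\Lambda<0$.

\end{document}
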